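\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\HH{\mathsf H}
\def\D{\Delta}
\def\B{\mathcal B}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\X{\mathcal X}
\def\a{\mathbf a}
\def\b{\mathbf b}
\def\c{\mathbf c}
\def\d{\mathbf d}
\def\e{\mathbf e}
\def\v{\mathbf v}
\def\k{\mathrm k}

\begin{document}

\title[Integral closures of powers of weighted edge ideals]{Regularity of integral closures of weighted edge ideals and their powers}
\author{Claude}
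\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the K\"uronya--Pintye inequality for all powers of edge ideals of edge-weighted graphs, and for a class of monomial ideals containing the edge ideals of oriented graphs with weights on their arcs. We show that it fails for powers of edge ideals of weighted oriented trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\k[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field. Write $\overline I$ for the integral closure of an ideal $I$ and $\reg$ for the Castelnuovo--Mumford regularity. The following conjecture comes from work of K\"uronya and Pintye \cite{KP}.

\begin{conj}\label{conj}
Every homogeneous ideal $I\subseteq S$ satisfies $\reg(\overline I)\le\reg(I)$.
\end{conj}

The inequality holds in at most three variables \cite{Mi} and for several classes of monomial ideals \cite{CGZ,J,MQ}. It is false in general: Misra \cite{Mi} gave the counterexample $(x_1^2x_2,\,x_1x_2^2,\,x_1^2x_3,\,x_2^2x_4)$. Each of these generators involves just two variables, so the problem is delicate even for weighted versions of edge ideals.

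For the edge ideal $I$ of a simple graph, the equality $\reg(\overline{I^s})=\reg(I^s)$ was obtained by Minh and Vu \cite{MV} for $s\le4$, and recently for all $s$ by Chen and Hu \cite{CH} and by Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM}. There are two standard ways of adding weights. An oriented graph $D$ with positive integer weights on its vertices, and a graph $G$ with such weights on its edges, have edge ideals
$$I(D,w)=\big(x_ix_j^{w(j)}\mid (i,j)\in E(D)\big),\qquad I(G,w)=\big((x_ix_j)^{w(ij)}\mid ij\in E(G)\big).$$
The main theorem of Minh, Vu and Zhu \cite{MVZ} is Conjecture \ref{conj} for $I(D,w)$, and they pose the case of $I(G,w)$ as a problem. We first extend their theorem.

\begin{thm}\label{thm_arcs}
Let $I$ be a monomial ideal each of whose minimal generators is squarefree or has the form $x_j^w$ or $x_ix_j^w$. Then $\reg(\overline I)\le\reg(I)+1$. If $I$ has no pair of minimal generators $x_i^2x_j,\ x_ix_j^w$ with $w\ge2$, then
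$$\reg(\overline I)\le\reg(I).$$
\end{thm}

Thus the weight may depend on the arc, and one may add pure powers and an arbitrary squarefree monomial ideal. For each $w\ge2$, the excluded pair can make the regularity increase (Example \ref{exm_sharp}).

Our second theorem solves the problem for edge-weighted graphs. It does so for all powers, and it allows unequal exponents and several generators on one edge.

\begin{thm}\label{thm_powers}
Let $I$ be a monomial ideal each of whose minimal generators has the form $x_ix_j$ or $x_i^px_j^q$, where $i\ne j$ and $p,q\ge2$. Then
$$\reg(\overline{I^s})\le\reg(I^s)\quad\text{for all } s\ge1.$$
In particular, this holds for $I=I(G,w)$ for every edge-weighted graph.
\end{thm}

As in \cite{MNPTV,MVZ}, we work with degree complexes. We decompose a degree complex of the integral closure into simpler pieces, and then find homology for the original ideal, usually in a different degree.

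It is natural to hope for a single statement covering all powers of all ideals with one generator $x_i^px_j^q$, $p,q\ge 1$, for each edge of a graph. That statement fails in two ways.

\begin{thm}\label{thm_counter}
Let $r\ge1$ be an integer.
\begin{enumerate}
\item There is a weighted oriented tree whose edge ideal $I$ satisfies $\reg(\overline{I^s})\ge\reg(I^s)+r$ for all $s\ge(r+1)(r+2)$.
\item There is an ideal $I$, generated by monomials with pairwise distinct two-element supports, such that $\reg(\overline I)\ge\reg(I)+r$.
\end{enumerate}
\end{thm}

\section{Degree complexes, regularity and integral closures}

This section collects the tools used in the proofs. For a vector $\a$ and a set of indices $X$, we put $\a(X)=\sum_{j\in X}a_j$, and $|\a|$ is the sum of all coordinates of $\a$. The unit vectors are $\e_j$, and $\e_X=\sum_{j\in X}\e_j$.

\subsection{Simplicial complexes}
Let $\X$ be a simplicial complex, or the set of faces of a complex that lie outside a subcomplex. We write $\HH_i(\X)$ for the homology over $\k$ of the chain complex with basis $\X$, \emph{graded by cardinality}. Thus $\HH_i(\D)=\widetilde H_{i-1}(\D;\k)$ for a complex $\D$, and degrees add under joins. For each element $j$ of the ground set there is an exact sequence
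\begin{equation}\label{eq_link}
\HH_{i+1}(\D)\to\HH_i(\lk_\D j)\to\HH_i(\D\setminus j)\to\HH_i(\D),
\end{equation}
where the link is void if $\{j\}\notin\D$.

For a graph $G$, we denote by $\Ind(G)$ its independence complex, by $G[U]$ an induced subgraph, by $N[U]$ a closed neighborhood, and by $\im(G)$ the induced matching number. If $f$ is an edge, the faces of $\Ind(G-f)$ outside $\Ind(G)$ are those containing $f$. This gives the exact sequence (cf.\ Meshulam \cite{Me})
\begin{equation}\label{eq_edge}
\HH_{i-1}(\Ind(G\setminus N[f]))\to\HH_i(\Ind(G))\to\HH_i(\Ind(G-f)).
\end{equation}

\subsection{Regularity of monomial ideals}
Let $J$ be a monomial ideal and $\a\in\NN^n$. The \emph{degree complex} of $J$ in degree $\a$ is
$$\D_\a(J)=\{F\subseteq[n]\mid x^{\a+m\e_F}\notin J\text{ for all }m\ge0\}.$$
For $U\subseteq[n]$, let $J_U=J\cap\k[x_j\mid j\in U]$. Its Betti numbers are those of $J$ in the multidegrees supported in $U$, so restriction does not increase regularity. If $\supp\a\subseteq U$, then $\D_\a(J_U)$ is the restriction of $\D_\a(J)$ to $U$.

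\begin{lem}\label{lem_reg}
Let $J$ be a proper monomial ideal.
\begin{enumerate}
\item $\reg(S/J)$ is the maximum of $|\a|+i$ over all $\a\in\NN^n$ and $i\ge0$ such that $\HH_i(\lk_{\D_\a(J)}F)\ne0$ for some face $F$ disjoint from $\supp\a$.
\item There are $U\subseteq[n]$, $\a\in\NN^U$ and $i$ with $\HH_i(\D_\a(J_U))\ne0$ and $\reg(S/J)\le|\a|+i$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is \cite[Lemmas 2.12 and 2.19]{MNPTV}. For (2), start from a triple $(\a,i,F)$ attaining the maximum. By \eqref{eq_link}, we can remove a vertex from $F$ and keep nonzero homology, either by increasing $i$ or by deleting that vertex from the complex. Repeat until $F=\emptyset$.
\end{proof}

For lower bounds we need a truncated version. Let $\b\in(\NN\cup\{\infty\})^n$ with $b_j>a_j$ for all $j$, where $\infty$ stands for any sufficiently large integer. Put
$$\D_{\a,\b}(J)=\Big\{F\subseteq[n]\ \Big|\ \prod_{j\in F}x_j^{b_j}\prod_{j\notin F}x_j^{a_j}\notin J\Big\}.$$

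\begin{lem}\label{lem_box}
Suppose that $b_j=\infty$ for all $j\in F$ and that $\HH_i(\lk_{\D_{\a,\b}(J)}F)\ne0$. Then $\reg(S/J)\ge|\a|-\a(F)+i$.
\end{lem}
\begin{proof}
Setting $x_j=1$ for $j\in F$ preserves the exactness of a multigraded free resolution and does not increase its degrees. So we may assume that $F=\emptyset$. Consider the Koszul complex of the elements $x_j^{b_j-a_j}$ with coefficients in $S/J$. Its part of degree $\b$ is the cochain complex of $\D_{\a,\b}(J)$, with faces of cardinality $i$ in homological degree $n-i$. Hence $\operatorname{Tor}_{n-i}(S/J,M)_\b\ne0$, where $M=S/(x_j^{b_j-a_j}\mid j\in[n])$. The module $M$ has a filtration with quotients $\k(-\c)$, where $c_j<b_j-a_j$ for all $j$. So $\beta_{n-i,\b-\c}(S/J)\ne0$ for one such $\c$, and $|\b-\c|\ge|\a|+n$.
\end{proof}

For upper bounds we use a standard consequence of short exact sequences: if $J=(g_1,\ldots,g_m)$, then
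\begin{equation}\label{eq_colon}
\reg(J)\le\max_j\big\{\deg g_j+\reg\big(S/((g_1,\ldots,g_{j-1}):g_j)\big)\big\}.
\end{equation}

\subsection{Integral closures}
Write $\v_g$ for the exponent vector of a monomial $g$. The exponents of the monomials in $\overline{I^s}$ are the lattice points of $s$ times the Newton polyhedron of $I$ \cite[Section 1.4]{SH}. In particular $(\overline{I^s})_U=\overline{(I_U)^s}$. Together with linear programming duality, this description gives the next lemma.

\begin{lem}\label{lem_dual}
Let $g$ range over the minimal generators of a monomial ideal $I$, or only over those that give vertices of its Newton polyhedron. The following are equivalent.
\begin{enumerate}
\item $F\in\D_\a(\overline{I^s})$.
\item There are no real $y_g\ge0$ with $\sum y_g\ge s$ and $\sum y_g\v_g\le\a$ in the coordinates outside $F$.
\item There is $\c\in\RR^n_{\ge0}$, vanishing on $F$, with $\v_g\cdot\c\ge1$ for all $g$ and $\a\cdot\c<s$.
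\end{enumerate}
\end{lem}

\section{Ideals of weighted arcs and their integral closures}

Here we prove Theorem \ref{thm_arcs}. Let $I$ be as in its first sentence. Fix $\a\ne0$ with $x^\a\notin I$, and put $A=\supp\a$.

\subsection{A resolution of the degree complex}
For $w\ge2$, we say that a minimal generator $x_kx_j^w$ has \emph{head} $j$, \emph{tail} $k$ and \emph{weight} $w$. A minimal generator $x_j^w$ has head $j$, weight $w$ and no tail. A generator with head in $A$ is \emph{internal} if it has a tail in $A$, and \emph{external} otherwise.

For $\rho\in\NN^A$, let $L(\rho)$ be generated by the internal generators and the powers $x_j^{\rho_j}$, $j\in A$. The set
$$\Sigma=\{\rho\in\NN^A\mid x^\a\notin\overline{L(\rho)}\}$$
is closed under increasing coordinates. It is therefore the exponent set of a monomial ideal $\mathfrak a$ in a polynomial ring with $|A|$ variables. For $\rho\in\Sigma$ and $j\in A$, let $m_j$ be the minimum of $\rho_j$ and the weights of the internal generators with head $j$. Then $m_j>a_j$. We set
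$$\sigma(\rho)=\sum_{j\in A}(m_j-1-a_j).$$

\begin{lem}\label{lem_compare}
If $\HH_i(\D_\a(\overline I))\ne0$, then there are $l$ and $\rho\in\Sigma$ such that $\beta_{l,\rho}(\mathfrak a)\ne0$ and
$$\reg(S/I)\ge|\a|+i+\sigma(\rho)-l.$$
\end{lem}
\begin{proof}
Let $F\in\D_\a(I)$. For $j\in A$, let $\rho_j(F)$ be the least weight of an external generator with head $j$ whose tail is absent or lies in $F$. If there is none, put $\rho_j(F)=\infty$ and omit the corresponding power from $L(\rho(F))$.

Since $F\in\D_\a(I)$, a generator supported in $A\cup F$ is not squarefree, and its head lies in $A\setminus F$. So a convex combination of the exponents of such generators has $j$-th coordinate at most $1\le a_j$ for $j\in F\cap A$. By Lemma \ref{lem_dual}(2), it follows that $F\in\D_\a(\overline I)$ if and only if $x^\a\notin\overline{L(\rho(F))}$. The latter condition is witnessed by a vector $\c$ as in Lemma \ref{lem_dual}(3), which can be taken strictly positive. It is therefore unchanged if we replace $\infty$ by a sufficiently large integer. We do so, taking this integer larger than all weights and all coordinates of the Betti degrees of $\mathfrak a$. Then
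$$\D_\a(\overline I)=\{F\in\D_\a(I)\mid\rho(F)\in\Sigma\}.$$

Let $\mathbb F$ be the minimal multigraded free resolution of $\mathfrak a$. If $F'\subseteq F$, then $\rho(F')\ge\rho(F)$, and multiplication by a monomial maps $\mathbb F_{\rho(F)}$ to $\mathbb F_{\rho(F')}$. With the simplicial signs, these maps make $\bigoplus_{F\in\D_\a(I)}\mathbb F_{\rho(F)}$ a double complex. Taking homology along $\mathbb F$ leaves the chain complex of $\D_\a(\overline I)$. In the other direction, a free summand of $\mathbb F$ generated in degree $\rho$ contributes the chain complex of
$$\D_\rho=\{F\in\D_\a(I)\mid\rho(F)\ge\rho\}.$$
Hence $\beta_{l,\rho}(\mathfrak a)\ne0$ and $\HH_{i-l}(\D_\rho)\ne0$ for some $l$ and $\rho$. Being a Betti degree of $\mathfrak a$, the vector $\rho$ lies in $\Sigma$.

As $\D_\rho$ is not void, every external generator with head $j$ and weight less than $\rho_j$ has a tail. Let $U$ be the complement of the set of these tails. Then $A\subseteq U$ and $\D_\rho=\D_\a(I_U)$. Every generator of $I_U$ with head $j\in A$ has weight at least $m_j$. So $\D_\a(I_U)=\D_{\a'}(I_U)$ for $\a'=\sum_{j\in A}(m_j-1)\e_j$. Since $|\a'|=|\a|+\sigma(\rho)$, Lemma \ref{lem_reg}(1) finishes the proof.
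\end{proof}

\subsection{A numerical estimate}

\begin{lem}\label{lem_numeric}
If $\beta_{l,\rho}(\mathfrak a)\ne0$, then $\sigma(\rho)\ge l-1$. If moreover $I$ has no pair of minimal generators $x_j^2x_k,\ x_jx_k^w$ with $w\ge2$, then $\sigma(\rho)\ge l$.
\end{lem}
\begin{proof}
For $j\in A$, choose a generator $g_j$ of $L(\rho)$ with head $j$ and weight $m_j$. Let $\tau(j)$ be its tail, if it has one. Since $\rho\in\Sigma$,
\begin{equation}\label{eq_no}
\text{no convex combination of the vectors }\v_{g_j}\text{ is }\le\a.
\end{equation}
Call $j$ \emph{tight} if $m_j=a_j+1$. If $j\ne k$ are tight, then \eqref{eq_no} with coefficients $\frac12,\frac12$ shows that, up to exchanging $j$ and $k$,
\begin{equation}\label{eq_tight}
\tau(k)=j\quad\text{and}\quad m_j=2.
\end{equation}
If three vertices were tight, then $\tau$ would permute them cyclically and all three weights would be $2$. The coefficients $\frac13,\frac13,\frac13$ would then contradict \eqref{eq_no}. Thus $\sigma(\rho)\ge|A|-2$. The syzygy theorem gives $l\le|A|-1$, and the first assertion follows.

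For the second, suppose that $\sigma(\rho)<l$. Then $l=|A|-1$ and $\sigma(\rho)=|A|-2$. So there are exactly two tight vertices $j,k$, which we label as in \eqref{eq_tight}, and $m_u=a_u+2$ for all other $u\in A$. Put $\pi=\rho-\e_A$. Since $l=|A|-1$, the vector $\pi$ is the degree of a socle element modulo $\mathfrak a$. That is,
\begin{equation}\label{eq_socle}
\pi\notin\Sigma\quad\text{and}\quad\pi+\e_r\in\Sigma\text{ for all }r\in A.
\end{equation}
As $|A|\ge2$, this gives $\pi_j>a_j$. Hence $m_j<\rho_j$, and $g_j$ is internal. Let $u=\tau(j)$. The hypothesis on $I$ shows that $u\ne k$ and that $j$ is not a tail of $g_u$.

Apply \eqref{eq_no} to $g_j,g_k,g_u$. The coefficients $\frac14,\frac12,\frac14$ force $\tau(u)=k$ and $m_k=2$. The coefficients $\frac13,\frac13,\frac13$ then force $m_u=3$. Therefore
$$g_j=x_ux_j^2,\qquad g_k=x_jx_k^2,\qquad g_u=x_kx_u^3,\qquad a_j=a_k=a_u=1.$$

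Now maximize the sum of the coefficients in a nonnegative combination of the exponents of the generators of $L(\pi)$, subject to this combination being $\le\a$. There are $|A|$ constraints, so some optimal solution has at most $|A|$ nonzero coefficients. By \eqref{eq_socle}, its value is at least $1$, and it uses each power $x_r^{\pi_r}$. It therefore uses nothing else, and
\begin{equation}\label{eq_sum}
\sum_{r\in A}a_r/\pi_r\ge1.
\end{equation}

On the other hand, for each $r\in A$, Lemma \ref{lem_dual}(3) and \eqref{eq_socle} give $\c\ge0$ with $\a\cdot\c<1$, with $c_{r'}\ge1/\pi_{r'}$ for $r'\ne r$, and with
$$c_u+2c_j\ge1,\qquad c_j+2c_k\ge1,\qquad c_k+3c_u\ge1.$$
Put $C=\a\cdot\c-c_j-c_k\ge c_u$. The displayed inequalities imply
$$\a\cdot\c\ge\tfrac23+\tfrac23c_j,\qquad\a\cdot\c\ge\tfrac12+c_k,\qquad\a\cdot\c\ge\tfrac34+\tfrac34C.$$
Hence $c_j,c_k<\frac12$ and $C<\frac13$. The choice $r=u$ gives $\pi_j,\pi_k\ge3$. The choice $r=j$ gives $\sum_{r'\ne j,k}a_{r'}/\pi_{r'}<\frac13$. Together these contradict \eqref{eq_sum}.
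\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_arcs}]
The hypotheses pass to restrictions. By Lemma \ref{lem_reg}(2), it suffices to bound $|\a|+i$ when $\HH_i(\D_\a(\overline I))\ne0$. If $\a=0$, then $\D_\a(\overline I)=\D_\a(I)$, so $i\le\reg(S/I)$. Otherwise, combine Lemmas \ref{lem_compare} and \ref{lem_numeric}.
\end{proof}

\begin{exm}\label{exm_sharp}
For $w\ge2$, let
$$I=(x^2y,\ z_1x^2,\ xy^w,\ z_2y^{2w-2},\ xu_1\cdots u_w).$$
For $w=2$, the first four generators form Misra's ideal. The successive colon ideals are $(y)$, $(x)$, $(x)$ and $(xy,xz_1,y^w)$, so \eqref{eq_colon} gives $\reg(I)\le2w$.

Take $x^\a=xy^{w-1}$. Then $\D_\a(\overline I)$ is the join of the two points $z_1,z_2$ with the boundary of the simplex on $u_1,\ldots,u_w$. Indeed, $z_1z_2x^\a\in\overline I$, and $\{x\}$, $\{y\}$, $\{u_1,\ldots,u_w\}$ are nonfaces already for $I$. For the facets containing $z_1$, use $(c_x,c_y)=(\frac12,\frac1{2w})$ in Lemma \ref{lem_dual}(3). For those containing $z_2$, use $c_y=\frac1{2w-2}$ and $c_x=\frac{1-c_y}2$. Thus $\HH_w(\D_\a(\overline I))\ne0$, and $\reg(\overline I)\ge2w+1$.
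\end{exm}

\section{Powers of weighted edge ideals and their integral closures}

In this section $I$ is as in Theorem \ref{thm_powers}. Let $G$ be the graph on $[n]$ whose edges are the supports of the minimal generators. We call a minimal generator $x_jx_k$, and its edge, \emph{light}. All other minimal generators and edges are \emph{heavy}. Let $\G$ be the set of minimal generators that give vertices of the Newton polyhedron. Each edge is the support of a member of $\G$, and for every $\a$ we have
\begin{equation}\label{eq_chain}
\D_\a(\overline{I^s})\subseteq\D_\a(I^s)\subseteq\Ind(G).
\end{equation}

\subsection{A lower bound for the regularity of powers}

\begin{lem}\label{lem_lower}
Let $W$ and $Y$ be disjoint sets of vertices such that no light edge of $G[W\cup Y]$ meets $W$. Suppose that $G[W]$ has a matching with $\mu$ edges, that $W$ contains the support of a member of $\G$ of degree $\delta$, and that $\HH_h(\Ind(G[Y]))\ne0$. Then
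$$\reg(S/I^s)\ge\delta s-2+\mu+h\quad\text{for all }s\ge1.$$
\end{lem}
\begin{proof}
Start with $H=G[Y]$. As long as $H$ has a heavy edge $f$, apply \eqref{eq_edge}. Either we may delete $f$ from $H$ and keep $h$, or we may replace $H$ by $H\setminus N_H[f]$ and $h$ by $h-1$. In the second case, add the ends of $f$ to $W$, add $f$ to the matching, and let $Y$ be the new vertex set of $H$. Both steps preserve $\mu+h$ and the condition on light edges. So we may assume that $\HH_h(\Ind(H))\ne0$, where $H$ is the graph of light edges on $Y$. By restriction, we may also assume that $[n]=W\cup Y$.

Let $\{u,v\}$ be the support of the given member of $\G$. The vertices of the Newton polygon of $I_{\{u,v\}}$ lie on or below the segment joining its two extreme vertices. So one of these two has degree at least $\delta$. After possibly exchanging $u$ and $v$, the minimal generator $x_u^px_v^q$ of $I_{\{u,v\}}$ with least $p$ satisfies $p+q\ge\delta$. Let $Q$ consist of $u$, $v$, and the vertex matched to $v$, if there is one. Put $\D=\D_{\a,\b}(I^s)$, where
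$$(a_j,b_j)=\begin{cases}(sp-1,sp)&\text{if }j=u,\\(sq-1,\infty)&\text{if }j=v,\\(1,\infty)&\text{if }j\in W\setminus\{u,v\},\\(0,1)&\text{if }j\in Y.\end{cases}$$

Let $F\subseteq Q\cup Y$. A generator of $I$ dividing the monomial attached to $F$ is either supported in $Q$ or given by an edge of $H$ inside $F$. Moreover, $(x_u^px_v^q)^{s-1}$ divides $x^\a$. Hence the restriction of $\D$ to $Q\cup Y$ is the join of $\D|_Q$ and $\Ind(H)$. By the minimality of $p$, both $u$ and $v$ are vertices of $\D|_Q$. The vertex $v$ is isolated in $\D|_Q$. So $\HH_1(\D|_Q)\ne0$, and $\HH_{h+1}(\D|_{Q\cup Y})\ne0$.

Add the vertices of $W\setminus Q$ one at a time. By \eqref{eq_link}, at each step either the enlarged complex or the link of the new vertex has nonzero $\HH_{h+1}$, and we continue with that complex. We end with a face $F\subseteq W\setminus Q$ such that $\HH_{h+1}(\lk_\D F)\ne0$. Since $b_j=\infty$ on $F$, the set $F$ is independent in $G$. So each edge of the matching that avoids $u$ has an end in $W\setminus(\{u,v\}\cup F)$. Lemma \ref{lem_box} now gives
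$$\reg(S/I^s)\ge(sp-1)+(sq-1)+(\mu-1)+(h+1).\qedhere$$
\end{proof}

\subsection{A filtration by linear programs}
We filter a degree complex by the optimal value of a perturbed linear program. This idea is borrowed from the collapsibility arguments of Wegner \cite{W} and of Aharoni, Holzman and Jiang \cite{AHJ}.

\begin{lem}\label{lem_LP}
Let $\a\ne0$, $A=\supp\a$, $B=[n]\setminus A$ and $T\subseteq B$. Let $\X$ be either $\D_\a(\overline{I^s})$ or $\Ind(G)\setminus\D_\a(\overline{I^s})$. Suppose that $\HH_i(\{F\in\X\mid T\subseteq F\})\ne0$. Then there are independent sets $Z\subseteq A$ and $T'\subseteq B$ with $T\subseteq T'$, a set $Y\subseteq B\setminus N[T']$, a set $\B\subseteq\G$ of generators supported in $A\cup T'$, and positive numbers $y_g$ for $g\in\B$, with the following properties.
\begin{enumerate}
\item $\HH_h(\Ind(G[Y]))\ne0$ for $h=i-|Z|-|T'|$.
\item $\sum y_g\v_g\ge\a$. If $\X=\D_\a(\overline{I^s})$, then $\sum y_g<s$.
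\item Each vertex of $Z\cup(T'\setminus T)$ lies in the support of a member of $\B$. Any choice of one such support for each of these vertices gives pairwise disjoint edges. In particular, $|Z|+|T'\setminus T|\le|A|$.
\item No light edge joins two vertices of $A$ that both lie in supports of heavy members of $\B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\v'_g$ be the restriction of $\v_g$ to $A$. For $F\in\Ind(G)$, consider the following program in $\c\in\RR^A_{\ge0}$:
$$\text{minimize }\tilde\a\cdot\c\quad\text{subject to}\quad c_j=0\ \ (j\in F\cap A),\qquad\v'_g\cdot\c\ge b_g\ \ (g\in\G,\ \supp g\subseteq A\cup F).$$
It is feasible. If $\tilde\a=\a$ and all $b_g=1$, then by Lemma \ref{lem_dual} its value is less than $s$ exactly when $F\in\D_\a(\overline{I^s})$. This remains true if we increase the $\tilde a_j$ and the $b_g$ slightly. We do so in such a way that:
\begin{itemize}
\item $b_g>b_{g'}$ whenever $g$ is light and $g'$ is heavy;
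\item among the hyperplanes $c_j=0$ and $\v'_g\cdot\c=b_g$ (for $\v'_g\ne0$), those through any one point have linearly independent normals;
\item $\tilde\a$ is not in the span of fewer than $|A|$ of the normals.
\end{itemize}
The last two conditions hold for a generic choice.

At an optimal point, $\tilde\a$ is a combination of the normals of the active constraints. Hence exactly $|A|$ of the hyperplanes pass through that point, and all of them occur with nonzero coefficient. In particular, the optimal point $\c(F)$ is unique. Removing an element from $F$ either lowers the optimal value or keeps the optimal point. Filtering by the optimal value, we find a point $\c$ such that
$$\X_\c=\{F\in\Ind(G)\mid T\subseteq F,\ \c(F)=\c\}$$
is contained in $\X$ and $\HH_i(\X_\c)\ne0$.

Let $Z=\{j\in A\mid c_j=0\}$ and $\B=\{g\in\G\mid\v'_g\cdot\c=b_g\}$, and write
$$\tilde\a=\sum_{g\in\B}y_g\v'_g+\sum_{z\in Z}\lambda_z\e_z.$$
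By optimality, all $y_g$ are positive. Let $Z^-=\{z\in Z\mid\lambda_z<0\}$. Let $T'$ consist of $T$ and the vertices of $B$ that occur in members of $\B$. Let $B_\c$ be the set of $k\in B$ such that $\v'_g\cdot\c\ge b_g$ for all $g\in\G$ supported in $A\cup\{k\}$. There are no edges inside $Z$ or between $Z$ and $B_\c$. By the optimality criterion of linear programming, $\X_\c$ consists of the sets $F$ with
$$Z^-\subseteq F\cap A\subseteq Z\quad\text{and}\quad T'\subseteq F\cap B\in\Ind(G[B_\c]).$$
This family is acyclic unless $Z^-=Z$. So $Z^-=Z$, and (1) holds with $Y=B_\c\setminus N[T']$. Property (2) holds because all $\lambda_z$ are negative and $\sum y_g\le\sum y_gb_g=\tilde\a\cdot\c$.

For (3), consider the graph on $A$ whose edges are the supports contained in $A$ of members of $\B$. A component with $m$ vertices carries exactly $m$ of the hyperplanes through $\c$. At least $m-1$ of them come from its edges, so at most one involves a single coordinate. A vertex $z\in Z$ gives such a hyperplane, namely $c_z=0$. It lies in the support of a member of $\B$ by (2), and every such support is inside the component of $z$, because $c_z=0$. A member of $\B$ with support $\{j,k\}$, where $j\in A$ and $k\in B$, also gives such a hyperplane, in the component of $j$. Thus the chosen supports meet $A$ in distinct components, and (3) follows.

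Finally, if $j\in A$ lies in the support of a heavy $g'\in\B$, then $c_j\le b_{g'}/2$. Two such vertices $j,k$ cannot satisfy $c_j+c_k\ge b_g$ with $g$ light. This proves (4).
\end{proof}

\subsection{Light graphs}
When all edges are light, we use a concave perturbation instead. The next lemma is the analogue for integral closures of \cite[Theorem 4.1]{DM}, which concerns the complexes of symbolic powers and is proved differently.

\begin{lem}\label{lem_light}
Suppose that all edges of $G$ are light, that $\supp\a=[n]\neq\emptyset$, and that $\HH_i(\D_\a(\overline{I^s}))\ne0$. Then $G$ has an edge, and $|\a|+i\le2s-2+\im(G)$.
\end{lem}
\begin{proof}
An isolated vertex of $G$ would be a cone point, so $G$ has an edge.

We use the following fact. Let $P$ be a polytope, $(P_j)$ a family of its faces, and $\Pi$ a closed half-space. Let $\K$ be the relative cellular chain complex spanned by the nonempty faces of $P$ that lie in $\Pi$ and in no $P_j$. Then
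\begin{equation}\label{eq_nerve}
H_i(\K)\cong\HH_i\big(\{F\mid\Pi\cap P\cap\textstyle\bigcap_{j\in F}P_j\ne\emptyset\}\big).
\end{equation}
Indeed, if a face $\phi$ meets $\Pi$, then the convex set $\phi\cap\Pi$ deformation retracts onto the union of the faces of $\phi$ contained in $\Pi$. To see this, treat the other faces in order of decreasing dimension, projecting radially from a relative interior point outside $\Pi$. So these unions are contractible, and \eqref{eq_nerve} follows from the nerve theorem and the sequence of a pair.

Take $P=\{\c\in[0,1]^n\mid c_j+c_k\ge1\text{ for }jk\in E(G)\}$ and $P_j=P\cap\{c_j=0\}$. Take $\Pi=\{\a\cdot\c\le s_0\}$ with $s_0<s$ close to $s$. By Lemma \ref{lem_dual} and \eqref{eq_nerve}, $H_i(\K)\ne0$. Put
$$f(\c)=\a\cdot\c+\varepsilon\sum_jc_j(1-c_j),$$
where $0<\varepsilon<1/n$ is small. A face lies in $\Pi$ if and only if the maximum of $f$ on it is less than $s$. This maximum is attained at a unique point. Filtering by it, we find $\c\in P$ with $\a\cdot\c<s$ and $H_i(\K_\c)\ne0$, where $\K_\c$ is spanned by the faces that lie in no $P_j$ and on which $f$ is maximal at $\c$. Let $\xi$ be the gradient of $f$ at $\c$, so that $\xi_j=a_j+\varepsilon(1-2c_j)$. Then $f$ is maximal at $\c$ on a face $\phi\ni\c$ if and only if $\xi\cdot(\c'-\c)\le0$ for all $\c'\in\phi$.

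Let $Z$, $O$ and $R$ be the sets where $c_j=0$, $c_j=1$ and $0<c_j<1$, respectively. The tangent cone of $P$ at $\c$ is $C=C_1\times C_2$. Here $C_1\subseteq\RR^{Z\cup O}$ is given by $d_z\ge0$ on $Z$, $d_j\le0$ on $O$, and $d_z+d_j\ge0$ for the edges between $Z$ and $O$. The cone $C_2\subseteq\RR^R$ is given by $d_j+d_k\ge0$ for the edges in $R$ with $c_j+c_k=1$. Let $\Lambda\subseteq C_2$ be the lineality space of $C$, and let $\lambda=\dim\Lambda$. Since $f$ is maximal at $\c$ on the smallest face containing $\c$, the form $\xi$ vanishes on $\Lambda$.

Consider a component of the graph on $R$ formed by the edges with $c_j+c_k=1$. If it is not bipartite, then $\c$ equals $\frac12$ on it. If it has sides $X$ and $X'$, then $\c$ takes values $\theta$ and $1-\theta$ on them, and $\e_X-\e_{X'}\in\Lambda$. Hence
$$\a(X)-\a(X')+\varepsilon(1-2\theta)(|X|+|X'|)=0,$$
which forces $\a(X)=\a(X')$ and $\theta=\frac12$. So $\c=\frac12$ on all of $R$, and $G[R]$ has no isolated vertex. The number $\kappa$ of components of $G[R]$ is thus at most $\im(G)$, and exactly $\lambda$ of them are bipartite.

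We claim that
\begin{equation}\label{eq_claim}
\a(Z)+i-\lambda\le\a(O).
\end{equation}
Let $\Gamma$ be the complex of all $F\subseteq Z$ such that some $\d\in C\setminus\Lambda$ vanishes on $F$ and satisfies $\xi\cdot\d\le0$. The faces of $P$ through $\c$, other than the smallest one, correspond to the nonempty faces of a cross-section of $C/\Lambda$, with dimensions lowered by $\lambda+1$. If $Z=\emptyset$, then $\K_\c$ is a shift of the augmented chain complex of a space that is contractible unless $\Gamma$ is void. So $\Gamma$ is void and $i=\lambda$. If $Z\ne\emptyset$, then \eqref{eq_nerve} for the cross-section gives $\HH_{i-\lambda-1}(\Gamma)\ne0$.

In both cases $Z\notin\Gamma$. Therefore $\xi$ is positive on $C_2\setminus\Lambda$. Also, every $j\in O$ has a neighbor in $Z$, since otherwise we could take $\d=-\e_j$. This proves \eqref{eq_claim} when $Z=\emptyset$.

Let $Z\ne\emptyset$. In the definition of $\Gamma$ we may now take $0\ne\d\in C_1$. Decomposing $\d$ by its level sets, we may even take $\d=\e_{X'}-\e_X$, where $X\subseteq O$, and $X'\subseteq Z$ contains all neighbors of $X$ in $Z$. For such $\d$, the condition $\xi\cdot\d\le0$ means that $\a(X)>\a(X')$. By Hall's theorem,
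$$\Gamma=\D_{\a|_Z}(J),\qquad\text{where }J=\prod_{j\in O}(x_z\mid z\in Z,\ zj\in E(G))^{a_j}.$$
A product of ideals generated by linear forms has a linear resolution \cite[Theorem 3.1]{CoH}. So $\reg(J)=\a(O)$, and Lemma \ref{lem_reg}(1) gives \eqref{eq_claim}.

By \eqref{eq_claim}, we have $|\a|+i\le2\a(O)+\a(R)+\lambda=2\a\cdot\c+\lambda$. The integer $2\a\cdot\c$ is less than $2s$, and it is even if $\lambda=\kappa$. In either case, $|\a|+i\le2s-2+\kappa$.
\end{proof}

\subsection{Comparison of the regularities}

\begin{proof}[Proof of Theorem \ref{thm_powers}]
The hypothesis passes to restrictions. By Lemma \ref{lem_reg}(2), it suffices to show that $|\a|+i\le\reg(S/I^s)$ whenever $\D=\D_\a(\overline{I^s})$ satisfies $\HH_i(\D)\ne0$. If $|\a|<s$, then $\c=\e_{[n]\setminus F}$ in Lemma \ref{lem_dual} shows that every independent set $F$ lies in $\D$. So $\D=\D_\a(I^s)$ by \eqref{eq_chain}, and we are done. Assume that $|\a|\ge s$, and put $A=\supp\a$ and $B=[n]\setminus A$.

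We maintain a set $T\subseteq B$, initially empty, with $\HH_i(\{F\in\D\mid T\subseteq F\})\ne0$. Given $k\in B\setminus T$, separate the faces that contain $k$ from those that do not. The resulting exact sequence shows that the nonvanishing persists after either deleting $k$ from $G$ or adding $k$ to $T$. We call this \emph{branching at $k$}. A deletion replaces $I$ by a restriction, which is harmless.

Let $A_1$ be the set of vertices of $A$ joined to $T$ by a light edge, and let $A'=A\setminus A_1$. As long as a vertex of $B$ is joined to $A'$ by a light edge, branch at it. When this stops, $|T|\le|A_1|$, and \emph{all edges between $A'$ and $B$ are heavy}.

Put $s'=s-\a(A_1)$ and $\a'=\a|_{A'}$. If $T\subseteq F$ and $j\in A_1$, then Lemma \ref{lem_dual}(3) requires $c_j\ge1$, and the value $c_j=1$ satisfies every constraint involving $j$. Hence $s'\ge1$, and the faces of $\D$ containing $T$ are those of
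$$\D'=\D_{\a'}\big(\overline{(I_{A'\cup B})^{s'}}\big)$$
containing $T$. Also $A'\ne\emptyset$, because $|\a'|\ge s'$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1.} $|\a'|\ge2s'$. Apply Lemma \ref{lem_LP} to $\D'$ and $T$. By (2), the set $\B$ has a heavy member. Let $\delta\ge4$ be the largest degree of a member of $\B$, and let $W$ be the union of the supports of its heavy members. No light edge of $G[W\cup Y]$ meets $W$. This follows from (4), since the edges between $A'$ and $B$ are heavy and $T'$ has no neighbor in $T'\cup Y$. By (3), the graph $G[W]$ has a matching with $\mu=|Z\cap W|+|T'\setminus T|$ edges. By (1),
$$|\a|+i=M+\mu+h,\qquad\text{where }M=|\a|+|T|+|Z\setminus W|.$$
By Lemma \ref{lem_lower}, we are done if $M\le\delta s-2$.

Let $y_L$ and $y_H$ be the sums of the $y_g$ over the light and the heavy members of $\B$. By (2), the light members containing a given vertex of $A'\setminus W$ have total coefficient at least $1$. As $Z$ is independent, $|Z\setminus W|\le y_L$. Moreover, $|\a'|\le\delta y_H+2y_L$ and $y_H+y_L<s'$. Therefore
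$$M\le2(s-s')+\delta y_H+3y_L<\delta s-2(s-s')-y_L.$$
So we may assume that $M=\delta s-1$, $s'=s$ and $y_L<1$. Then $T=\emptyset$ and $A=A'\subseteq W$. Thus all edges meeting $A$ are heavy, and $|\a|=\delta s-1$. Since $|\a|\ge(\delta-1)s$, property (2) shows that some member of $\B$ of degree $\delta$ is supported in $A$.

If the map $\HH_i(\D)\to\HH_i(\Ind(G))$ is nonzero, then $\HH_i(\D_\a(I^s))\ne0$ by \eqref{eq_chain}, and we are done. Otherwise $\HH_{i+1}(\Ind(G)\setminus\D)\ne0$. Apply Lemma \ref{lem_LP} to this family, with $T=\emptyset$. We obtain new data $Z_1,T_1,Y_1,h_1$ with $i+1=|Z_1|+|T_1|+h_1$. By (3), the graph $G[A\cup T_1]$ has a matching with $|Z_1|+|T_1|$ edges. Lemma \ref{lem_lower} applies to $A\cup T_1$ and $Y_1$, and gives
$$\reg(S/I^s)\ge\delta s-2+(i+1)=|\a|+i.$$

\medskip
\noindent\textbf{Case 2.} $|\a'|\le2s'-1$. As long as $T$ has no neighbor in $A'$ but some vertex of $B$ has one, branch at that vertex. This does not change $A_1$. When it stops, either $T$ has a neighbor in $A'$ and $|T|\le|A_1|+1$, or there are no edges between $A'$ and $B$ and $|T|\le|A_1|$.

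Suppose first that $G[A'\cup T]$ has a heavy edge $f$. Apply Lemma \ref{lem_LP} to $\D'$ and $T$. By (1) and (3), we have $i\le|A'|+|T|+h$. Hence
$$|\a|+i\le2(s-s')+1+2|\a'|+h\le4s-1+h.$$
This is at most $\reg(S/I^s)$, by Lemma \ref{lem_lower} with $W=f$ and $\mu=1$.

Otherwise all edges of $G[A']$ are light, there are no edges between $A'$ and $B$, and $|T|\le|A_1|$. Then $\D'$ is the join of $\D_{\a'}(\overline{(I_{A'})^{s'}})$ and $\Ind(G[B])$. So $i=i'+|T|+h$, where the first factor has nonzero $\HH_{i'}$, and $\HH_h(\Ind(G[Y]))\ne0$ for $Y=B\setminus N[T]$. Put $\mu=\im(G[A'])$. By Lemma \ref{lem_light}, we have $\mu\ge1$ and
$$|\a|+i\le2(s-s')+(2s'-2+\mu)+h=2s-2+\mu+h.$$
Let $U$ consist of $Y$ and the vertices of an induced matching of $G[A']$ with $\mu$ edges, and let $f$ be one of these edges. The degree complex of $(I_U)^s$ in degree $(s-1)\e_f$ is $\Ind(G[U])$, which has nonzero $\HH_{\mu+h}$. Hence $\reg(S/I^s)\ge2s-2+\mu+h$, as required.
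\end{proof}

\section{Weighted edge ideals whose regularity increases}

We finish with the two constructions announced in the introduction.

\begin{proof}[Proof of Theorem \ref{thm_counter}]
(1) Put $w=r+2$ and
$$I=(tv^{w+1})+(tx_j,\ z_jx_j^w\mid1\le j\le w).$$
This is the edge ideal of the tree with arcs $z_j\to x_j\to t\to v$, where each $x_j$ has weight $w$, the vertex $v$ has weight $w+1$, and all other weights are $1$.

The monomial $m=(tv^{w+1})^{s-1}\prod_jx_jz_j$ lies in $\overline{I^s}$. To see that it is a minimal generator, give $t$ degree $1$, each $x_j$ degree $1/w$, and the other variables degree $0$. Then $m$ has degree $s$, the $tx_j$ have degree greater than $1$, and the other generators of $I$ have degree $1$. So a combination $\sum y_g\v_g\le\v_m$ with $y_g\ge0$ and $\sum y_g=s$ must have coefficient $s-1$ at $tv^{w+1}$ and $1/w$ at each $z_jx_j^w$. Its coordinatewise ceiling is $\v_m$. Thus $m$ is a minimal generator, and
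$$\reg(\overline{I^s})\ge\deg m=(w+2)s+w-2.$$

The ideal $I^s$ is generated by the monomials
$$g(p,\gamma,\beta)=(tv^{w+1})^p\prod_j(tx_j)^{\gamma_j}(z_jx_j^w)^{\beta_j},\qquad p+|\gamma|+|\beta|=s.$$
Order them by increasing $|\beta|$, then by increasing $p$, then by decreasing lexicographic order of $\beta$, and finally by decreasing lexicographic order of $\gamma$. Let $C$ be the colon ideal in \eqref{eq_colon} at $g=g(p,\gamma,\beta)$. Let $g'=g(p',\gamma',\beta')$ precede $g$, and put $f=g'/\gcd(g,g')$. There are four possibilities.
\begin{itemize}
\item If $|\beta'|<|\beta|$, then $t\mid f$. Replacing a factor $z_jx_j^w$ of $g$ by $tx_j$ shows that $t\in C$.
\item If $|\beta'|=|\beta|$ and $p'<p$, then some $x_j$ divides $f$. Whenever $p\ge1$, replacing $tv^{w+1}$ by $tx_j$ shows that every $x_j$ lies in $C$.
\item Suppose that $|\beta'|=|\beta|$, $p'=p$ and $\beta'\ne\beta$. Let $j$ be the first index with $\beta'_j\ne\beta_j$, choose $k>j$ with $\beta_k>0$, and put $e=\min\{w,\gamma_j\}$. Then $z_jx_j^{w-e}$ divides $f$. It lies in $C$, as one sees from $g(p,\gamma-e\e_j+e\e_k,\beta+\e_j-\e_k)$.
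\item Suppose that only $\gamma'$ differs from $\gamma$, first at the index $j$. Then $x_j\mid f$. Replacing a factor $tx_k$ with $k>j$ by $tx_j$ shows that $x_j\in C$.
\end{itemize}
So $C$ is generated by variables and, for each $j<w$, at most one monomial $z_jx_j^d$ with $d\le w$. It is a complete intersection, and $\reg(S/C)\le w(w-1)$. If $p\ge1$, then $C$ is generated by variables. If $p=0$, then $\deg g\le(w+1)s$. By \eqref{eq_colon},
$$\reg(I^s)\le\max\{(w+2)s,\ (w+1)s+w(w-1)\}.$$
The right side is $(w+2)s$ for $s\ge w(w-1)$. This proves (1).

\medskip
(2) Put $k=r+2$. Let $p_1=2$, let $p_j=p_1\cdots p_{j-1}+1$ for $1<j<k$, and let $p_k=p_1\cdots p_{k-1}$. Then $p_1,\ldots,p_{k-1}$ are pairwise coprime, and
\begin{equation}\label{eq_sylv}
\sum_{j=1}^k\frac1{p_j}=1,\qquad(p_l-1)\sum_{j>l}\frac1{p_j}=\frac1{p_l}\quad(l<k).
\end{equation}
Put $q_j=R-p_j-\sum_{l<j}(p_l-1)$. By the Chinese remainder theorem, we can choose the integer $R$ so that all $q_j\ge2$ and $q_j\equiv1\pmod{p_j}$ for $j<k$. Let
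$$I=(x_j^{p_j}x_l\mid1\le j<l\le k)+(x_j^{p_j}z_j^{q_j}\mid1\le j\le k).$$
List the first group of generators in lexicographic order of $(j,l)$, and then the second group in order of $j$. The colon ideal at a generator with index $j$ is generated by the powers $x_l^{p_l}$ with $l<j$ and by some variables $x_l$ with $l>j$. So \eqref{eq_colon} gives $\reg(I)\le R$.

Give $x_j$ degree $1/p_j$ and $z_j$ degree $0$. As in (1), we see that $\prod_jx_jz_j^{\lceil q_j/p_j\rceil}$ is a minimal generator of $\overline I$. By \eqref{eq_sylv}, its ordinary degree is at least
$$\sum_{j=1}^k\frac{p_j+q_j}{p_j}+\sum_{j<k}\Big(1-\frac1{p_j}\Big)=R+k-1-2\sum_{j<k}\frac1{p_j}>R+k-3.$$
Hence $\reg(\overline I)\ge R+r$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The choice $k=3$, $R=11$ above gives
$$I=(x_1^2x_2,\ x_1^2x_3,\ x_2^3x_3,\ x_1^2z_1^9,\ x_2^3z_2^7,\ x_3^6z_3^2).$$
Here $\reg(I)=11$, while $\overline I$ has the minimal generator $x_1x_2x_3z_1^5z_2^3z_3$ of degree $12$.
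\item Our proof of Theorem \ref{thm_arcs} does not depend on \cite{MVZ}. The argument in the arXiv version of that paper asserts that $\D_\a(I)=\D_\a(\overline I)$ when $\HH_i(\D_\a(\overline I))\ne0$ and $|\a|+i=\reg(S/\overline I)$. This step can fail. For $I=(z_1x^2,z_2y^2,xy^2)$ and $x^\a=xy$, both conditions hold with $i=1$, but $\{z_1,z_2\}$ is a face of $\D_\a(I)$ and not of $\D_\a(\overline I)$. Theorem \ref{thm_arcs} confirms the statement of \cite[Theorem 1.2]{MVZ}.
\item For edge ideals of weighted oriented graphs, the inequality $\reg(\overline{I^s})\le\reg(I^s)$ holds for $s=1$, and one tree on eight vertices violates it for every $s\ge6$. We have not settled the exponents $2\le s\le5$.
\end{enumerate}
\end{rem}

\end{document}
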